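# Constraining the mass of the graviton using eccentric black-hole binaries in pulsar timing arrays

Claude

*Autonomous unpublished manuscript*

**Abstract.** The strongest forecast we know for the graviton Compton wavelength from black-hole binaries is $\lambda_g>5.9\times10^{17}$ km, for a merger observed by LISA. We show that a pulsar timing array can exceed it by measuring the relative phases of the harmonics of one eccentric supermassive binary. Time-reversal symmetry ties these phases together, so the test needs no model of the orbital phasing and no pulsar distances. We consider a 30-year array of 200 pulsars and a face-on $10^{10}M_\odot$ binary at 1 Gpc, with eccentricity 0.5 and a 10-year period. The Fisher bound is $\lambda_g>2.9\times10^{18}$ km ($m_g<4.4\times10^{-28}$ eV), about five times the LISA value. Since phases are measured only modulo $2\pi$, we also prove a result at finite signal-to-noise ratio. Within the stated signal and noise model, every $\lambda_g$ from $1.1\times10^{17}$ to $1.4\times10^{18}$ km is separated from the massless case by $\Delta\chi^2\ge4$. These forecasts are conditional on the existence of such a source.

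## I. Introduction and Summary

Gravitational waves (GWs) do not disperse in general relativity (GR). If the graviton had a mass $m_g$, and so a finite Compton wavelength $\lambda_g=h/m_gc$, low frequencies would lag behind high ones. Will [1] showed how to measure this lag in the chirp of a compact binary. Keppel and Ajith [2] gained an order of magnitude by including the merger and ringdown, and found $\lambda_g>5.9\times10^{17}$ km for the best LISA source. Later forecasts for whole populations of LISA sources are comparable or weaker [3,4].

The dispersive phase is proportional to distance divided by frequency. This favors pulsar timing arrays (PTAs), which work five decades below LISA in frequency and now have evidence for a GW background [5]. The PTA tests developed for the background [6] and for single binaries [7] use the modified antenna pattern, the low-frequency cutoff, or the phase accumulated between a pulsar and the Earth. The phase accumulated between the source and the Galaxy is about a million times larger than the last of these. For a single spectral line, however, it cannot be separated from the unknown orbital phase.

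An eccentric binary emits many lines, and their relative phases are observable. This idea is due to Jones [8], who applied it to LISA. He gave a rough estimate with an assumed degeneracy factor and left the full calculation open. Arun and Will [9] studied the related gain from the higher harmonics of circular binaries.

In this paper we carry Jones's idea to the nanohertz band, where three problems have to be solved. The orbital phase and the periastron angle absorb most of the effect. The noise is dominated by a GW background that is correlated between pulsars. The lines also barely chirp, so a large graviton mass could wrap their phases by whole cycles and imitate GR. We treat the first two problems in closed form. For the third we use a sequence of integer combinations of phases, borrowing the closure phases of radio interferometry [10] and the familiar practice of resolving ambiguities from coarse to fine.

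Section I A collects the results. Section II describes the dispersion and the present limits. Section III gives the signal and detector models, derives the bounds, and discusses their limitations.

### A. Summary of results

Our reference source is a face-on, equal-mass binary at redshift $0.2$. Its total mass is $9.7\times10^9M_\odot$, its eccentricity is $0.5$, and its observed period is 10 yr. Its first eight harmonics have a combined signal-to-noise ratio (SNR) of 13 in an array of the kind expected from the Square Kilometre Array. With the one-standard-deviation convention of Refs. [1,2], the expected bound is

$$\lambda_g>2.9\times10^{18}\ {\rm km},\qquad m_g<4.4\times10^{-28}\ {\rm eV}.$$

This improves on Ref. [2] by a factor of 4.8 in $\lambda_g$, or 23 in the measured quantity $m_g^2$. Table I compares it with other forecasts.

*Effect of the low-frequency cutoff:*— If the first harmonic is lost to low-frequency noise, the bound is $1.9\times10^{18}$ km.

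*Finite SNR and phase wrapping:*— Without linearizing, and with an allowance for unmodelled phase errors, we show that $\Delta\chi^2\ge4$ for all $\lambda_g$ from $1.1\times10^{17}$ to $1.4\times10^{18}$ km. At the same level the LISA forecast of Ref. [2] reaches $4.2\times10^{17}$ km. The two ranges overlap, and together they give $\lambda_g>1.4\times10^{18}$ km.

| Observation | $\lambda_g$ ($10^{17}$ km) |
|---|---|
| PTA, stochastic background [6] | $4\times10^{-4}$ |
| LISA, eccentric harmonics [8] | 0.3 |
| LISA population, inspiral only [3] | 0.7 |
| LISA population [4] | $\sim1$ |
| LISA, best single merger [2] | 5.9 |
| PTA, harmonics 1–8 [this paper] | 29 |
| PTA, harmonics 2–8 [this paper] | 19 |
| PTA with LISA, $\Delta\chi^2=4$, no linearization [this paper] | 14 |

**Table I.** Forecast lower bounds. Sources, detectors and statistical conventions differ between studies. Ref. [3] estimates that including mergers would raise its value about tenfold.

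## II. Dispersion of gravitational waves and present limits on the graviton mass

### A. Dispersion of gravitational waves

We set $G=c=1$. A wave observed at frequency $\nu\gg\lambda_g^{-1}$ had frequency $(1+z)\nu$ at redshift $z$. There its wavenumber was lower than in GR by $\pi/[\lambda_g^2(1+z)\nu]$. Integrating along the path from a source at redshift $Z$ multiplies the Fourier component $e^{2\pi i\nu t}$ by $e^{i\beta/\nu}$, where [1]

$$\beta=\frac{\pi\mathcal D}{\lambda_g^2},\qquad \mathcal D=\int_0^Z\frac{dz}{(1+z)^2H(z)}. \tag{1}$$

We use a flat cosmology with $H_0=67.7$ km s$^{-1}$ Mpc$^{-1}$ and $\Omega_m=0.31$. In the range of interest $(\lambda_g\nu)^{-2}<10^{-6}$, so changes to the PTA antenna pattern are negligible.

Consider a line that would have phase $\Theta(t)$ and frequency $\nu(t)=\dot\Theta/2\pi$ if the graviton were massless. In the stationary-phase approximation, its observed phase $\Theta_{\rm obs}(t)$ is the stationary value of

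$$\Theta(t')+2\pi\nu'(t-t')+\beta/\nu'$$

over $t'$ and $\nu'$. The stationary point satisfies $\nu'=\nu(t')$ and $t-t'=\beta/2\pi\nu'^2$.

Suppose that $0\le\dot\nu/\nu\le g$ and that $s\equiv g\beta/2\pi\nu(t)^2\le0.01$. Then

$$\Theta_{\rm obs}=\Theta+\frac{\beta}{\nu}+R,\qquad 0\le R\le1.03\,\frac{g\beta^2}{4\pi\nu^3}, \tag{2}$$

with all quantities evaluated at time $t$.

To see this, put $y=g(t-t')$. Since $\nu(t)e^{-y}\le\nu'\le\nu(t)$, we have $y\le se^{2y}$. On the branch that starts at $\beta=0$, this gives $y\le1.021s$. Hence $0\le1/\nu'-1/\nu\le1.03\,s/\nu$. Stationarity gives $\partial\Theta_{\rm obs}/\partial\beta=1/\nu'$, and integrating over $\beta$ yields Eq. (2).

### B. Present limits

The GWTC-4.0 dispersion analysis gives $m_g\le1.92\times10^{-23}$ eV, or $\lambda_g>6.5\times10^{13}$ km, at 90% credibility [11]. Planetary ephemerides give $m_g\le1.01\times10^{-24}$ eV, or $\lambda_g>1.2\times10^{15}$ km, from the absence of a Yukawa correction [12].

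Limits from galaxy clusters and weak lensing reach $10^{-29}$ eV and below [13]. They are stronger than our forecast, but they concern the static field and depend on the theory and on the matter distribution. They do not test the propagation of waves.

## III. Expected bounds from the harmonics of an eccentric binary

### A. Signal model

Let $\xi(t)$ be the mean anomaly and $\gamma(t)$ the angle of periastron. For a face-on binary,

$$h_++ih_\times=\mathcal A\sum_n a_n e^{i\Theta_n},\qquad \Theta_n=n\xi+2\gamma . \tag{3}$$

The line frequencies are $\nu_n=(n+\kappa)f$, where $f=\dot\xi/2\pi$ and $\kappa=2\dot\gamma/\dot\xi$.

The test rests on the fact that the $a_n$ are real. In the frame that rotates with the periastron, a conservative planar orbit is periodic in $\xi$. It is also invariant under $\xi\to-\xi$ combined with reflection in the line of apsides. A multipole of azimuthal order 2 therefore has the form $e^{2i\gamma}P(\xi)$ with $P(-\xi)=P(\xi)^*$, and the Fourier coefficients of such a function are real.

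This argument holds for any masses, for aligned spins, and at every conservative post-Newtonian order. It also holds in any other theory with these symmetries. Thus, apart from signs, the emitted phases are linear in $n$, whereas dispersion adds the nonlinear term $\beta/\nu_n$.

To assign numbers we use the leading-order expressions of GR [14,15]. Let $M$ and $\mathcal M$ be the redshifted total and chirp masses, $D_L$ the luminosity distance, and $j=\sqrt{1-e^2}$. Then

$$\mathcal A=\frac{4\mathcal M^{5/3}(2\pi f)^{2/3}}{D_L},\qquad \kappa=\frac{6(2\pi Mf)^{2/3}}{j^2}, \tag{4}$$

$$a_n=\frac n8\Big[(1+j)^2J_{n-2}-2e(1+j)J_{n-1}+2e(1-j)J_{n+1}-(1-j)^2J_{n+2}\Big]. \tag{5}$$

The Bessel functions have argument $ne$, and $n\ge1$. The weak counter-rotating lines $a_{-n}$ follow from $j\to-j$, and we do not use them.

The reference source has $e=0.5$, $f=(10\ {\rm yr})^{-1}$, $Z=0.2$ and $\mathcal A=6\times10^{-15}$. For equal masses this gives

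$$D_L=1.01\ {\rm Gpc},\quad \mathcal D=7.26\times10^{16}\ {\rm s},\quad \mathcal M=5.1\times10^9M_\odot,\quad \kappa=0.087,$$

and $f/\dot f\simeq5500$ yr. Equation (1) becomes

$$\lambda_g=2.54\times10^{18}\,(f/\beta)^{1/2}\ {\rm km}. \tag{6}$$

### B. Detector model

We take $N=200$ pulsars, timed for $T=30$ yr with precision $\sigma=100$ ns every $\Delta t=14$ days, as in Ref. [16]. They are placed independently and isotropically. The lines are three Fourier bins apart. We treat them as independent narrow bands, with Gaussian noise that is white within each band.

The background has one-sided spectrum $S_h=h_c^2/\nu$, with $h_c=8\times10^{-15}$. At all eight lines this lies above the NANOGrav free-slope fit, $h_c=6.4\times10^{-15}(\nu\,{\rm yr})^{-0.1}$ [5]. The fit with slope fixed at $-2/3$ exceeds it only at the first line.

For a wave travelling along the polar axis, the Earth term of a pulsar's redshift is ${\rm Re}[F(h_++ih_\times)]$, where $F=\tfrac12(1-\cos\theta)e^{-2i\phi}$. Let $F_\ell$ be the part of $F$ of spherical-harmonic degree $\ell\ge2$. We use two standard results [17]. The first is the sky average

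$$\langle|F_\ell|^2\rangle=(2\ell+1)C_\ell,\qquad C_\ell=\frac{(\ell-2)!}{(\ell+2)!},\qquad \sum_\ell(2\ell+1)C_\ell=\frac13 .$$

The second is that the Earth terms of the background have cross spectrum $\tfrac12S_h\sum_\ell(2\ell+1)C_\ell P_\ell(\hat p_a\cdot\hat p_b)$ between pulsars in directions $\hat p_a$ and $\hat p_b$.

Define the strength of a line relative to the background by

$$x_n=\frac{\mathcal A^2a_n^2T}{S_h(\nu_n)}. \tag{7}$$

We count the pulsar terms of the source entirely as noise, with independent random phases. We assign to each the largest power that the Earth term has in any direction, which corresponds to $|F|=1$. In units of $S_h/2$, the total noise in one pulsar is then

$$u_n=\frac23+\frac{16\pi^2\sigma^2\Delta t\,\nu_n^3}{h_c^2}+x_n . \tag{8}$$

The three terms are the background (Earth and pulsar terms), the timing noise, and the pulsar term of the source.

Now add the complex amplitudes measured at $\nu_n$ in all pulsars, with weights $\sum_\ell w_\ell F_\ell^*(\hat p_a)$ and real $w_\ell$. Averaged over pulsar positions, the signal is

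$$N\mathcal Aa_ne^{i\Theta_n}\sum_\ell w_\ell(2\ell+1)C_\ell .$$

The variance per quadrature, averaged in the same way, is

$$\frac{S_h}{2T}\sum_\ell w_\ell^2(2\ell+1)C_\ell\,\big[N(N-1)C_\ell+Nu_n\big],$$

where the first term comes from distinct pairs of pulsars. We bound $N-1$ by $N$, and choose $w_\ell=(NC_\ell+u_n)^{-1}$ for $\ell\le10$ and zero above. The ratio of the squared signal to the variance is then at least

$$\rho_n^2=2x_n\sum_{\ell=2}^{10}\frac{(2\ell+1)NC_\ell}{NC_\ell+u_n}. \tag{9}$$

By the Cauchy–Schwarz inequality, this is a lower bound on the optimal squared SNR averaged over arrays. We adopt it as the squared SNR of line $n$. Table II lists the values.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|
| $a_n$ | −0.324 | 0.461 | 0.567 | 0.494 | 0.386 | 0.285 | 0.204 | 0.143 |
| $x_n$ | 0.192 | 0.750 | 1.673 | 1.686 | 1.277 | 0.833 | 0.496 | 0.278 |
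| $u_n$ | 0.860 | 1.425 | 2.368 | 2.418 | 2.069 | 1.714 | 1.501 | 1.447 |
| $\rho_n^2$ | 7.4 | 22 | 37 | 37 | 30 | 22 | 14 | 8 |
| $\alpha_n$ | 0.83 | 0.45 | 0.34 | 0.34 | 0.38 | 0.45 | 0.57 | 0.79 |

**Table II.** The lines of the reference source. The $\rho_n^2$ are rounded down, and the rounded values are used below. The angles $\alpha_n=\arcsin(2/\rho_n)$ are rounded up.

### C. Error bounds from the Fisher information

Let the true signal have $\beta=0$. Suppose that line $n$ of a trial signal differs from the true line by an amplitude factor $r_n(t)$ and a phase $\varphi_n(t)$. The expected value of twice the log-likelihood ratio between the two signals is

$$\Delta\chi^2=\sum_n\frac{\rho_n^2}{T}\int_0^T\big|1-r_ne^{i\varphi_n}\big|^2dt . \tag{10}$$

By Eqs. (2) and (3),

$$\varphi_n=n\,\delta\xi(t)+2\,\delta\gamma(t)+\beta/\nu_n+R_n . \tag{11}$$

We treat all the $r_n$, together with $\delta\xi$ and $\delta\gamma$, as free functions of time. This covers any change in the masses, aligned spins, eccentricity or rate of inspiral. A physical template family with the same orientation has fewer free parameters and can only do better.

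To quadratic order, the squared modulus in Eq. (10) is $(r_n-1)^2+\varphi_n^2$, and $R_n$ drops out. The minimum over the free functions can be taken separately at each time. Neglecting the 0.5% drift of $\nu_n$ during the observation, we find $\Delta\chi^2=\Gamma\beta^2$, with

$$\Gamma=\min_{A,B}\sum_n\rho_n^2\Big(\frac1{\nu_n}-A-Bn\Big)^2=\frac1{f^2}\Big(S_{yy}-\frac{S_{ny}^2}{S_{nn}}\Big). \tag{12}$$

Here $y_n=1/(n+\kappa)$ and $S_{pq}=\sum_n\rho_n^2(p_n-\bar p)(q_n-\bar q)$, where bars denote means weighted by $\rho_n^2$. Since $y_n$ is strictly convex in $n$, the information $\Gamma$ is positive exactly when at least three lines are seen.

Table II gives $S_{nn}=552.3$, $S_{ny}=-43.33$ and $S_{yy}=4.982$. Therefore

$$\Gamma f^2=1.58,\qquad \Delta\beta=\Gamma^{-1/2}=0.795f,\qquad \lambda_g>2.85\times10^{18}\ {\rm km}. \tag{13}$$

Without the first line, the three sums are $470.6$, $-27.42$ and $1.885$. These give $\Delta\beta=1.87f$ and $\lambda_g>1.86\times10^{18}$ km.

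### D. Error bounds at finite SNR

Equation (13) is a local estimate. The weakest lines have SNR below 3, and larger values of $\beta$ might restore a good fit by wrapping the phases. We now address both points.

Let $f'$ and $\kappa'$ denote the trial values of $f$ and $\kappa$. We allow every trial signal that satisfies the following conditions.

(a) The amplitudes are arbitrary, but the lines keep their signs: $r_n\ge0$.

(b) During the observation, $0.95f\le f'\le1.05f$ and $0\le\kappa'\le0.15$. During and before it, $0\le\dot\nu_n/\nu_n\le(3200\ {\rm yr})^{-1}$.

(c) Further phase errors $\epsilon_n(t)$ may be added to Eq. (11), provided that $|\sum_nc_n\epsilon_n|\le0.4$ for each vector $c$ in Table III.

At fixed eccentricity, the limit on $\kappa'$ admits total masses up to 2.2 times the true one. The limit on the chirp is more than 1.6 times the true rate.

**Proposition.** *For the line SNRs of Table II, every trial signal that satisfies (a)–(c) and has $3.26\le\beta/f\le570$ has $\Delta\chi^2\ge4$.*

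*Proof.* Suppose that $\Delta\chi^2<4$. Then at some time

$$\sum_n\rho_n^2\,|1-r_ne^{i\varphi_n}|^2<4 .$$

Fix that time, and reduce each $\varphi_n$ to $(-\pi,\pi]$.

The distance from 1 to the ray $\{re^{i\varphi}:r\ge0\}$ is $|\sin\varphi|$ if $|\varphi|<\pi/2$, and 1 otherwise. Every $\rho_n^2$ exceeds 4, so $|\varphi_n|<\pi/2$ and $\sum_n\rho_n^2\sin^2\varphi_n<4$. Convexity of the arcsine gives $|\varphi_n|\le\tfrac12\alpha_n\rho_n|\sin\varphi_n|$. Hence $\sum_n\varphi_n^2/\alpha_n^2<1$, and for any nonzero vector $c$,

$$\Big|\sum_nc_n\varphi_n\Big|<W\equiv\Big(\sum_nc_n^2\alpha_n^2\Big)^{1/2}. \tag{14}$$

Now take integers $c_n$ with $\sum c_n=\sum nc_n=0$. Then $\delta\xi$ and $\delta\gamma$ cancel from Eq. (11). With $b=\beta/f'$,

$$\sum_nc_n\varphi_n\equiv X+\sum_nc_n\epsilon_n\pmod{2\pi}, \tag{15}$$

where

$$X=k\,b+\sum_nc_nR_n,\qquad k=\sum_n\frac{c_n}{n+\kappa'} .$$

By (c), Eqs. (14) and (15) contradict each other whenever

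$$W+0.4\le X\le2\pi-W-0.4 . \tag{16}$$

It remains to find, for each $b$, a vector $c$ for which Eq. (16) holds.

We first bound $k$. It equals $\int_0^1v^{\kappa'-1}\sum_nc_nv^n\,dv$. For the vectors in Table III, the polynomial $\sum_nc_nv^n$ is a power of $v$ times either $(1-v^2)(1-v^3)$ or $(1-v)^2$, so it is nonnegative. Thus $k$ decreases with $\kappa'$. It lies between its values $k_-$ at $\kappa'=0.15$ and $k_+$ at $\kappa'=0$.

We next bound the remainders. Condition (b) allows us to take $g=f'/300$ in Eq. (2). The requirement $s\le0.01$ is then met if $b\le18n^2$, which holds for every line in every row of Table III. Equation (2) gives $0\le R_n\le b^2/(3600n^3)$. In each row the positive coefficients give the larger contribution, so

$$k_-b-Qb^2\le X\le k_+b+Qb^2,\qquad Q=\frac1{3600}\sum_{c_n>0}\frac{c_n}{n^3}. \tag{17}$$

The lower bound is concave in $b$ and the upper bound is increasing. It therefore suffices to evaluate them at the ends of an interval. Table III does this for seven intervals, and Eq. (16) holds in each.

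These intervals cover $3.1\le b\le600$. By (b), this range contains $\beta/f'$ whenever $3.26\le\beta/f\le570$. We have reached a contradiction. ∎

| Range of $b$ | Lines | $c_n$ | $k_-$ | $k_+$ | $10^6Q$ | $W$ | Range of $X$ | Window (16) |
|---|---|---|---|---|---|---|---|---|
| 3.1–8 | 1,3,4,6 | 1,−1,−1,1 | 0.473 | 0.584 | 280 | 1.06 | 1.463–4.70 | 1.46–4.82 |
| 8–25 | 2,4,5,7 | 1,−1,−1,1 | 0.169 | 0.193 | 36 | 0.89 | 1.34–4.85 | 1.29–4.99 |
| 25–55 | 2,3,4 | 1,−2,1 | 0.0711 | 0.0834 | 40 | 0.89 | 1.75–4.71 | 1.29–4.99 |
| 55–140 | 3,4,5 | 1,−2,1 | 0.0297 | 0.0334 | 13 | 0.85 | 1.59–4.94 | 1.25–5.03 |
| 140–260 | 4,5,6 | 1,−2,1 | 0.0152 | 0.0167 | 5.7 | 0.95 | 2.01–4.73 | 1.35–4.93 |
| 260–420 | 5,6,7 | 1,−2,1 | 0.00883 | 0.00953 | 3.1 | 1.14 | 2.08–4.55 | 1.54–4.74 |
| 420–600 | 6,7,8 | 1,−2,1 | 0.00558 | 0.00596 | 1.9 | 1.46 | 2.00–4.27 | 1.86–4.42 |

**Table III.** Phase combinations used in the proof. Entries are rounded in the unfavorable direction.

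By Eq. (6), the Proposition covers

$$1.1\times10^{17}\ {\rm km}\le\lambda_g\le1.4\times10^{18}\ {\rm km}. \tag{18}$$

### E. Results and discussion

The gain over LISA comes from the frequency. Although the SNR is only 13, the parameter $\beta$ is measured to $2.5\times10^{-9}$ Hz, compared with about $10^{-7}$ Hz for the best source of Ref. [2]. For a fixed pattern of line SNRs with total $\rho$, Eq. (12) scales as

$$\lambda_g>2.9\times10^{18}\ {\rm km}\,\Big(\frac{\rho}{13.3}\Big)^{1/2}\Big(\frac{\mathcal D}{0.705\ {\rm Gpc}}\Big)^{1/2}\Big(\frac{f^{-1}}{10\ {\rm yr}}\Big)^{1/2}. \tag{19}$$

At the reference strain and period, this exceeds the LISA forecast for any distance beyond about 30 Mpc. The corresponding chirp masses are those above about $6\times10^8M_\odot$.

The reference source is loud, but its strain is below present limits on single sources. Its strongest line is equivalent to a face-on circular binary with $h_0=\mathcal Aa_3/2=1.7\times10^{-15}$. The lowest sky-averaged upper limit in the NANOGrav 15-year search is $8\times10^{-15}$ [18]. Averaged over the three bins that separate adjacent lines, the source carries less than 60% of the assumed background power.

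*Size of the allowance in (c).* A trial binary with inclination $\iota$ also emits lines of azimuthal order 0 and $-2$ in the helicity that we use. At quadrupole order, their amplitudes relative to line $n$ are $\tan^2(\iota/2)\,J_n(ne)/|a_n|$ and $\tan^4(\iota/2)\,|a_{-n}/a_n|$. For $e=0.5$ and $\iota\le60^\circ$, they shift the phases of lines 1, 2, 3 and 4 by at most $0.256$, $0.085$, $0.037$ and $0.024$ rad. Higher lines shift by less than $0.02$ rad. The total is below $0.34$ rad in every row of Table III.

Effects that break time-reversal symmetry are much smaller. The tail phase $4\pi M\nu_n\ln\nu_n$ [19] contributes $4\times10^{-3}$ rad to the first row. Radiation reaction enters at order $\dot f/f^2\simeq2\times10^{-3}$.

*Circular binaries.* A single line gives a weaker bound by another route, with no phase ambiguity. Write $U=\pi\nu^3/\dot\nu$, and mark with a subscript 0 the values that would be seen without dispersion. Differentiating the delay $\beta/2\pi\nu^2$ gives $U=U_0-\beta$. Dispersion preserves the energy per unit frequency, so $\mathcal A^2U=\mathcal A_0^2U_0$. The quadrupole formulas of GR give $\mathcal A_0U_0=5/(24\pi D_L)$. Eliminating $\mathcal A_0$ and $U_0$, we obtain

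$$\beta=U\Big(\frac{D_s^2}{D_L^2}-1\Big),\qquad D_s\equiv\frac5{24\pi\mathcal AU}. \tag{20}$$

Here $D_s$ is the distance that GR would infer from the amplitude and the chirp. Comparing it with $D_L$ is a known test of GW damping [20], and Eq. (20) shows that the same comparison tests dispersion.

Suppose that the pulsar terms reveal a positive chirp and that the host galaxy establishes $D_s\le1.2D_L$. At the reference strain and redshift, Eq. (20) then gives $\lambda_g>2.3\times10^{16}$ km. This falls short of LISA, but it is 19 times the Solar System limit.

### F. Limitations of this work

Our results are forecasts, and they set no new observational limit. They require a loud, eccentric binary. Population studies predict a few tens of resolvable binaries for the array considered here [16], but we have not computed the probability that one is as favorable as our example. The LISA value with which we compare is also a best case. We have not compared with proposed microhertz missions.

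The Proposition is exact within the likelihood (10) and the stationary-phase approximation. It concerns the expected $\Delta\chi^2$, and a particular noise realization will give a different value. It does not cover $\lambda_g<1.1\times10^{17}$ km, so that range must be excluded by another observation, such as LISA.

The noise model omits intrinsic pulsar red noise, the timing-model fit and leakage between bands. These mainly affect the first harmonic, which is why we also quote the bound without it. We take the sky position and redshift as known, although only a lower limit on $\mathcal D$ is needed. Equation (13) also holds the orientation fixed, as does Ref. [2].

Finally, we have not modelled spin precession, the odd multipoles of inclined unequal-mass binaries, diffraction by intervening galaxies, or additional polarizations. Equation (18) remains valid as long as their effect, together with that of the inclination, stays within the allowance (c).
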